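# A short deterministic proof for dynamic Split Completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majewski, Pilipczuk and Zych-Pawlewicz gave a randomized data structure that maintains whether a fully dynamic graph can be made split by adding at most $k$ edges. We give a short, self-contained proof of a stronger theorem. Our data structure is deterministic and has worst-case update time $k^{O(\sqrt k)}\log n$. It consists of one balanced search tree, and the proof rests on one counting identity. A separate refinement removes the factor $\log n$.

## 1. Introduction

A graph is *split* if its vertices can be partitioned into a clique and an independent set. *Split Completion* asks whether a graph can be made split by adding at most $k$ edges. In the dynamic version, $k$ is fixed and the graph starts edgeless on $n$ vertices. The answer must be maintained under edge insertions and deletions.

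### Previous results

Hammer and Simeone [7] showed that the distance to a split graph, when edges may be both added and removed, can be read from the degree sequence. Ibarra [8] solved the dynamic problem for $k=0$. The static problem is solvable in time $k^{O(\sqrt k)}n^{O(1)}$, by Ghosh et al. [6] and, more simply, by Drange et al. [4]. For general $k$, the best dynamic result I know is the following.

> **Theorem (Majewski, Pilipczuk, Zych-Pawlewicz [9]).** For every accuracy parameter $d\ge1$, dynamic Split Completion has a randomized data structure with initialization time $k^{O(1)}d^2n(\log n)^{O(1)}$ and amortized update time $5^kk^{O(1)}d^2(\log n)^{O(1)}$. At all times, its answer is correct with probability $1-O(n^{-d})$.

I know of no proof other than the original one. After maintaining the Hammer–Simeone partition, that proof uses four layers:

1. colour coding, to list small neighbourhoods across the partition;
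2. a hierarchy of random samples, for large neighbourhoods;
3. an amortized rebuilding procedure, for periods when the graph is far from split;
4. a case analysis that locates an induced $2K_2$, $C_4$ or $C_5$, on which the algorithm branches.

### What is new

**Theorem 1.** *Dynamic Split Completion has a deterministic data structure with initialization time $k^{O(1)}n$ and worst-case update time $k^{O(\sqrt k)}\log n$.*

Since $k^{O(\sqrt k)}=2^{o(k)}=O(5^k)$, this implies the theorem of [9] for every $d$, with error probability zero.

Section 2 is the entire proof, and it uses none of the four layers. The only facts it takes without proof are Newton's identities and the standard properties of balanced search trees. There are two ideas:

- A solution can be found by repeatedly moving an endpoint of a pair that violates the current partition.
- A weighted form of the Hammer–Simeone formula gives these endpoints directly, from sums that are easy to maintain.

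Section 3 is not needed for Theorem 1. It proves the following refinement.

**Theorem 2.** *The worst-case update time in Theorem 1 can be reduced to $k^{O(\sqrt k)}$, independent of $n$.*

The conclusion of [9] asks whether randomization, amortization and the dependence on $n$ can be removed. Theorem 2 removes all three.

### Credit for the ingredients

The unweighted formula (4) below is from [7]. Its dynamic use is from [8, 9], and [9] also uses sums of vertex identifiers. The observation that two nearly split partitions differ in $O(\sqrt k)$ vertices is used in [4]. Recovering a small set from its power sums is classical; see [5], and see [2] for power sums of neighbours' identifiers. Adding vertex sketches so that unwanted edges cancel is in the spirit of [1].

### Conventions

The graph is $G=(V,E)$ with $V=\{1,\dots,n\}$ and $n\ge2$, so vertices are integers. We assume $k\le n^2$, since otherwise the answer is always yes. In asymptotic bounds, read $k$ as $\max(k,2)$.

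As in [9], we use a word RAM with $\Theta(\log n)$-bit words. Every integer below has $O(k\log n)$ bits, so each exact arithmetic operation takes time $k^{O(1)}$.

An update inserts an absent edge or deletes a present edge, and says which it does. For Theorem 1 this is no restriction, because a dictionary of edges supplies that information in time $O(\log n)$.

## 2. Proof of Theorem 1

Think of a set $A\subseteq V$ as a proposed clique. A **defect** of $A$ is a non-edge with both ends in $A$, or an edge with both ends outside $A$. Let $D(A)$ be the set of defects of $A$, and let $T(A)$ be the set of their endpoints.

Call $A$ a **solution** if $|D(A)|\le k$ and $D(A)$ contains no edge. The second condition is equivalent to $T(A)\subseteq A$.

The answer to Split Completion is yes exactly when a solution exists. Indeed, adding the defects of a solution makes $G$ split. Conversely, if adding at most $k$ edges makes $G$ split, then the clique side of the result is a solution.

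Throughout, put
$$r=\lfloor4\sqrt k\rfloor+2,\qquad K=2k+\binom r2=O(k).$$

### 2.1. The search

> **Search**$(A,i)$
>
> 1. If $|D(A)|>K$, reject.
> 2. If $|D(A)|\le k$ and $T(A)\subseteq A$, accept.
> 3. Accept if $i>0$ and Search$(A\triangle\{v\},\,i-1)$ accepts for some $v\in T(A)$. Otherwise reject.

**Lemma 3.** *Let $A_0$ have the fewest defects among all subsets of $V$. Then Search$(A_0,r)$ accepts if and only if a solution exists. It makes $k^{O(\sqrt k)}$ recursive calls.*

*Proof.* The recursion has depth at most $r$, and each call has at most $2K$ children. This gives the bound on the number of calls. The search accepts only after it meets a solution.

Conversely, let $S$ be a solution, and put $Z=A_0\triangle S$. Note that $|D(A_0)|\le|D(S)|\le k$.

Let $X$ be either $A_0\setminus S$ or $S\setminus A_0$. A pair of vertices of $X$ lies inside one of $A_0,S$ and outside the other. Whether or not the pair is an edge, it is therefore a defect of one of them. Hence $\binom{|X|}2\le2k$, so $|X|\le2\sqrt k+1$. It follows that $|Z|\le r$.

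Next, every set $A$ with $A\triangle S\subseteq Z$ satisfies
$$D(A)\subseteq D(A_0)\cup D(S)\cup\binom Z2,\qquad\text{and hence}\qquad |D(A)|\le K. \tag{1}$$
To see this, take a defect $uv$ of $A$ with $u\notin Z$. All three sets agree on the membership of $u$. On $v$, the set $A$ agrees with at least one of $A_0$ and $S$. Then $uv$ is a defect of that set too.

We now show by induction on $i$ that Search$(A,i)$ accepts whenever $A\triangle S\subseteq Z$ and $|A\triangle S|\le i$. By (1), step 1 does not reject.

- If $T(A)$ is disjoint from $A\triangle S$, then every defect of $A$ is a defect of $S$. So $A$ is a solution, and step 2 accepts. This covers the case $i=0$.
- Otherwise, take $v\in T(A)\cap(A\triangle S)$. Moving $v$ removes it from $A\triangle S$, so Search$(A\triangle\{v\},i-1)$ accepts by induction.

Taking $A=A_0$ and $i=r$ finishes the proof. ∎

### 2.2. Finding the endpoints of the defects

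For a vertex $u$ with neighbourhood $N(u)$, and for $0\le j\le2K$, define
$$a_j(u)=u^j,\qquad b_j(u)=\sum_{v\in N(u)}(u^j+v^j).$$
Let $\sigma(u)$ be the vector of these $4K+2$ integers. Extend $a_j$, $b_j$ and $\sigma$ to sets of vertices by summation. In particular, $a_0(A)=|A|$.

**Lemma 4.** *From $\sigma(A)$ and $\sigma(V)$, one can compute $|D(A)|$ and, if $|D(A)|\le K$, also $T(A)$, in time $k^{O(1)}\log n$.*

*Proof.* For $0\le j\le 2K$ we have
$$p_j:=\sum_{uv\in D(A)}(u^j+v^j)\;=\;(|A|-1)\,a_j(A)+\tfrac12\,b_j(V)-b_j(A). \tag{2}$$
To check this, give each pair $uv$ the weight $u^j+v^j$. The first term on the right counts every pair inside $A$ once. The second counts every edge once. The third subtracts every edge once for each end it has in $A$. So a non-edge is counted once if it lies inside $A$, and otherwise not at all. An edge with two, one or no ends in $A$ is counted
$$1+1-2=0,\qquad 0+1-1=0,\qquad 0+1-0=1$$
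times, respectively. This proves (2).

Thus we know $p_0,\dots,p_{2K}$, and in particular $\ell:=p_0=2|D(A)|$. Suppose that $\ell\le2K$. List the endpoints of the defects, with multiplicity, as $w_1,\dots,w_\ell$, so that $p_j=\sum_iw_i^j$. Newton's identities give the coefficients of
$$P(x)=\prod_{i=1}^{\ell}(x-w_i)=\sum_{i=0}^{\ell}c_ix^{\ell-i}$$
from these power sums:
$$c_0=1,\qquad c_i=-\frac1i\sum_{j=1}^{i}c_{i-j}\,p_j\quad(1\le i\le\ell). \tag{3}$$

The set $T(A)$ is the set of roots of $P$. To find them, observe that an integer $s$ is at least the largest root if and only if all coefficients of
$$P(x+s)=\prod_i(x+s-w_i)$$
are nonnegative. The forward direction is clear from the product. The converse holds because a monic polynomial with nonnegative coefficients has no positive root.

Binary search over $s\in\{1,\dots,n\}$ therefore finds the largest root $w$. Divide $P$ by $x-w$, and repeat until $P=1$. In total this takes $O(K\log n)$ tests, each in time $k^{O(1)}$. ∎

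### 2.3. The data structure

For $j=0$, identity (2) is the Hammer–Simeone formula
$$|D(A)|=\binom{|A|}2+|E|-\sum_{u\in A}\deg u. \tag{4}$$
Order the vertices by degree, $d_1\ge\dots\ge d_n$, breaking ties by identifier. By (4), the first $i$ vertices have the fewest defects among all sets of size $i$. Extending the prefix from length $i-1$ to length $i$ changes the number of defects by $i-1-d_i$, and this quantity increases with $i$. So the prefix $A_0$ of length
$$t=\max\{i: d_i\ge i-1\}$$
has the fewest defects among all sets.

**Storage.** Keep the vertices in this order in a balanced search tree. The node of $u$ stores $\sigma(u)$ and the sum of $\sigma$ over its subtree, which includes the size of the subtree. In a red–black tree, an insertion or deletion maintains such sums with $O(\log n)$ vector additions in the worst case [3, Chapter 14]. The root holds $\sigma(V)$.

**Initialization.** The order is $1,\dots,n$, every $b_j(u)$ is zero, and the answer is yes. Build the tree bottom-up in time $k^{O(1)}n$.

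**Update of an edge $uv$.**

1. Remove $u$ and $v$ from the tree. For each $j$, add $u^j+v^j$ to both $b_j(u)$ and $b_j(v)$, or subtract it if the edge is being deleted. Reinsert $u$ and $v$ with their new degrees.
2. Find $t$, the last vertex of $A_0$, and the prefix sum $\sigma(A_0)$. One walk down the tree suffices, because subtree sizes give ranks and the condition $d_i\ge i-1$ is monotone.
3. Run Search$(A_0,r)$ and store its answer.

Steps 1 and 2 take time $k^{O(1)}\log n$.

In step 3, represent each set $A$ by $\sigma(A)$ and by the set $A\triangle A_0$, which has at most $r$ elements. Membership in $A_0$ is tested by comparison with its last vertex, so membership in $A$ takes time $k^{O(1)}$. Moving a vertex $v$ changes $\sigma(A)$ by $\pm\sigma(v)$. Lemma 4 supplies $|D(A)|$ and, when needed, $T(A)$. Each call therefore takes time $k^{O(1)}\log n$, apart from its recursive calls.

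By Lemma 3, the stored answer is correct and the update takes time $k^{O(\sqrt k)}\log n$. This proves Theorem 1. ∎

**Remark.** As in [9], the result also holds for Split Edge Deletion. Require the defects of a solution to be edges, and replace the test $T(A)\subseteq A$ by $T(A)\cap A=\emptyset$. The proof is otherwise unchanged.

## 3. Proof of Theorem 2

The factor $\log n$ comes only from the search tree and from the binary search for roots. We replace each in turn.

### Replacing the tree

In the manner of [8], keep the vertices in an array sorted by non-increasing degree, with ties in any order. Store the position of each vertex. For $0\le i\le n$, also store the number $m_i$ of vertices of degree at least $i$. The vertices of degree $i$ occupy positions $m_{i+1}+1,\dots,m_i$.

- To raise the degree of a vertex from $i$ to $i+1$, swap it into position $m_{i+1}+1$ and increment $m_{i+1}$.
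- To lower it from $i$ to $i-1$, swap it into position $m_i$ and decrement $m_i$.

Either operation changes one entry of the sequence $d_1,\dots,d_n$. Since $t$ is the number of indices with $d_i\ge i-1$, it changes by at most one, and the changed entry tells us how.

An edge update thus changes $A_0$ by $O(1)$ known vertices, and changes $\sigma$ at two vertices. So we can maintain $\sigma(A_0)$ and $\sigma(V)$ directly, in time $k^{O(1)}$. A vertex lies in $A_0$ exactly when its position is at most $t$.

### Replacing the binary search

Put $L=2K+2$. If $n<2^L$, then $\log n=O(k)$ and nothing needs to change. Otherwise, let $q$ be the largest prime with $q^L\le n$. By Bertrand's postulate there is a prime in $(q,2q]$, so
$$n<(2q)^L\le q^{2L}\le n^2.$$

At initialization, find $q$ by trial division. Then build a table that stores a root, if there is one, of each of the $q^{L-1}$ polynomials of degree at most $2K$ over $\mathbb F_q$. Exhaustive search takes $q^L\le n$ evaluations, so initialization still takes time $k^{O(1)}n$.

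Let $P(x)=\prod_i(x-w_i)$ be a nonconstant polynomial arising in Lemma 4. We find one of its roots digit by digit in base $q$, by standard $q$-adic lifting (compare [10]). For $h=0,1,\dots,2L$, we compute an integer $c\in[0,q^h)$ that is congruent modulo $q^h$ to some $w_i$. For $h=0$, take $c=0$. For $h=2L$, the integer $c$ is itself a root, because $1\le w_i\le n<q^{2L}$.

To pass from $h$ to $h+1$, compute $P(c+q^hx)$ and divide it by the largest power of $q$ that divides all its coefficients. Call the result $Q(x)$.

To describe $Q$, remove the largest possible power of $q$ from each factor $q^hx+c-w_i$ separately. What remains is:

- the polynomial $x-(w_i-c)/q^h$, if $w_i\equiv c\pmod{q^h}$;
- a polynomial that is a nonzero constant modulo $q$, otherwise.

Since $q$ is prime, the product of these remaining factors is nonzero modulo $q$, so it equals $Q$. At least one factor is of the first kind. Hence $Q$ has a root modulo $q$, and every such root $\rho\in\{0,\dots,q-1\}$ satisfies
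$$c+q^h\rho\equiv w_i\pmod{q^{h+1}}$$
for some $i$. Look up $\rho$ in the table, and replace $c$ by $c+q^h\rho$.

There are $O(k)$ rounds. In each round, the integers have $O(k\log n)$ bits and the exponent of the removed power of $q$ is at most $2Kh=O(k^2)$. So one root is found in time $k^{O(1)}$. Dividing it out and repeating finds all the roots in time $k^{O(1)}$.

Each call of Search now takes time $k^{O(1)}$, and Theorem 2 follows from Lemma 3. ∎

## References

1. K. J. Ahn, S. Guha, A. McGregor. Analyzing graph structure via linear measurements. *SODA 2012*, 459–467.
2. F. Becker, M. Matamala, N. Nisse, I. Rapaport, K. Suchan, I. Todinca. Adding a referee to an interconnection network: What can(not) be computed in one round. *IPDPS 2011*. arXiv:1009.4447.
3. T. H. Cormen, C. E. Leiserson, R. L. Rivest, C. Stein. *Introduction to Algorithms*, 3rd edition. MIT Press, 2009.
4. P. G. Drange, M. S. Dregi, D. Lokshtanov, B. D. Sullivan. On the threshold of intractability. *ESA 2015*. arXiv:1505.00612.
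5. D. Eppstein, M. T. Goodrich. Straggler identification in round-trip data streams via Newton's identities and invertible Bloom filters. *IEEE Trans. Knowl. Data Eng.* 23(2), 2011. arXiv:0704.3313.
6. E. Ghosh, S. Kolay, M. Kumar, P. Misra, F. Panolan, A. Rai, M. S. Ramanujan. Faster parameterized algorithms for deletion to split graphs. *Algorithmica* 71(4):989–1006, 2015.
7. P. L. Hammer, B. Simeone. The splittance of a graph. *Combinatorica* 1:275–284, 1981.
8. L. Ibarra. Fully dynamic algorithms for chordal graphs and split graphs. *ACM Trans. Algorithms* 4(4):40:1–40:20, 2008.
9. K. Majewski, M. Pilipczuk, A. Zych-Pawlewicz. Parameterized dynamic data structure for Split Completion. *ESA 2024*, LIPIcs 308, 87:1–87:17. arXiv:2402.08816.
10. R. M. Roth, G. Ruckenstein. Efficient decoding of Reed–Solomon codes beyond half the minimum distance. *IEEE Trans. Inform. Theory* 46(1):246–257, 2000.
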